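\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The three-loop anomalous dimension and the four-loop $\beta$-function of general ${\cal N}=1$ supersymmetric gauge theories regularized by higher covariant derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the complete three-loop anomalous dimension of the matter superfields and the four-loop $\beta$-function, defined in terms of the bare couplings, for a renormalizable ${\cal N}=1$ theory with a simple gauge group regularized by higher covariant derivatives. The matter representation, the Yukawa couplings, the regulators, the Pauli--Villars masses and the gauge parameter are arbitrary. For this purpose we calculate the two-loop finite renormalization connecting this regularization with the $\overline{\rm DR}$ scheme. The result is gauge independent and contains five regulator dependent constants beyond those present at two loops. Its pure Yukawa part agrees with a recent direct calculation. For ${\cal N}=1$ SQED we reproduce the known expression except for one coefficient, for which we confirm our value by a second method.
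\end{abstract}

\section{Introduction}

Exact relations between the renormalization group functions (RGFs) of supersymmetric theories hold only for special renormalization prescriptions. The best known example is the NSVZ equation \cite{NSVZ}, which fails in the $\overline{\rm DR}$ scheme starting from three loops \cite{JJNb}. The situation is better with the higher covariant derivative (HD) regularization \cite{Slavnov,SusyHD}. In this case the equation is satisfied in all orders by RGFs defined in terms of the bare couplings \cite{Proof}. The same functions are the RGFs of the HD+MSL scheme, in which only powers of $\ln\Lambda/\mu$ are subtracted \cite{KatSt13}. It is therefore desirable to know them explicitly.

Such calculations are hampered by the complicated vertices. In Ref.~\cite{Source} the two-loop $\beta$-function of the general theory was found in the $\xi$-gauge and shown to be gauge independent. The two-loop anomalous dimension and the three-loop $\beta$-function were obtained in Ref.~\cite{KS}. In the next order only two particular cases are available: supersymmetric electrodynamics (SQED) \cite{SS,SS2}, and the terms of the sixth order in the Yukawa couplings \cite{JS}. The non-Abelian gauge terms and the mixed gauge--Yukawa terms have remained unknown.

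In this paper we find all of them. Instead of evaluating three-loop supergraphs, we match the regularized theory to dimensional reduction at two loops and convert the three-loop $\overline{\rm DR}$ result of Ref.~\cite{JJNa}. This strategy is familiar from lattice perturbation theory \cite{LW}, and a similar matching for a non-supersymmetric cutoff was made in Ref.~\cite{CLM}. For SQED the relation between the two schemes was inferred in Ref.~\cite{SS} by comparing RGFs already known in both of them. Here it is calculated and used to derive new RGFs. The main results are Eqs.~(\ref{Main}) and (\ref{Beta4}).

\section{The regularized theory and the results used}
\label{SecTheory}

We use the regularization of Ref.~\cite{Source}. For a vanishing background gauge superfield the action is
\begin{align}
S_{\rm reg}={}&\frac{1}{2e_0^2}\,{\rm Re}\,\tr\int d^4x\,d^2\theta\,W^a\Big[e^{-2{\cal F}(V)}R\Big(-\frac{\bar\nabla^2\nabla^2}{16\Lambda^2}\Big)e^{2{\cal F}(V)}\Big]_{Adj}W_a\nonumber\\
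&+\frac14\int d^4x\,d^4\theta\,\phi^{*}F\Big(-\frac{\bar\nabla^2\nabla^2}{16\Lambda^2}\Big)e^{2{\cal F}(V)}\phi+\Big(\frac16\lambda_0^{ijk}\int d^4x\,d^2\theta\,\phi_i\phi_j\phi_k+{\rm c.c.}\Big),
\end{align}
where ${\cal F}(V)=V+O(V^3)$. We take $R$ and $F$ to be arbitrary polynomials of a sufficiently large degree, positive for $x\ge0$, with $R(0)=F(0)=1$. The gauge fixing term contains the parameter $\xi_0$ and a regulator $K(x)$. The Feynman gauge is $\xi_0=1$, $K=R$. The Pauli--Villars superfields for the gauge and matter loops have the masses $M_\varphi=a_\varphi\Lambda$ and $M=a\Lambda$, respectively.

Let $C=T^AT^A$ be the Casimir matrix of the matter representation, $r=\dim G$, $T=\tr\,C/r$, and $Q=T-3C_2$, where $C_2$ is the adjoint Casimir. For gauge invariant matrices $X$ and $X'$ we define
\begin{equation}
\av{X,X'}_i{}^j=\frac{1}{4\pi^2}\,\lambda_0^{jmn}X_m{}^pX'_n{}^q\lambda^*_{0ipq},\qquad \av{X}=\av{X,1},
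\end{equation}
and introduce the notation
\begin{equation}
g=\frac{\alpha_0}{4\pi},\qquad N=\frac12\av{1},\qquad U=2gC,\qquad P=N-U.
\end{equation}
The matrix $U$ commutes with all invariant matrices. A dot denotes $d/d\ln\Lambda^2$ at fixed renormalized couplings. Accordingly, our $\gamma$ is one half of the anomalous dimension $\gamma_\phi=-d\ln Z_\phi/d\ln\Lambda$ of Ref.~\cite{Source}, and $\dot\lambda_0$ is obtained by acting with $\gamma/2$ on each index of $\lambda_0$.

The regulators first appear through the constants \cite{KS}
\begin{equation}
A=\int_0^\infty dx\,\ln x\,\frac{d}{dx}\frac1{R(x)},\qquad B=\int_0^\infty dx\,\ln x\,\frac{d}{dx}\frac1{F^2(x)}.
\end{equation}
The formulas become shorter if we choose the matching scale $\mu^2=\Lambda^2e^{-1-B}$ and put
\begin{equation}
\delta=A-B,\qquad \ell=T\ln\frac{M^2}{\mu^2}-3C_2\ln\frac{M_\varphi^2}{\mu^2}.
\end{equation}
Unless stated otherwise, momenta are Euclidean and measured in units of $\mu$, and $R_x\equiv R(x\mu^2/\Lambda^2)$, $F_x\equiv F(x\mu^2/\Lambda^2)$.

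We rely on the following published results.

1. RGFs defined in terms of the bare couplings satisfy the NSVZ equation \cite{Proof},
\begin{equation}\label{NSVZ}
\dot g=g^2\,\frac{Q-2\,\tr(C\gamma)/r}{1-2C_2g}.
\end{equation}

2. In the Feynman gauge the one-loop correction replaces $R_x/g$ by $R_x/g+\Pi(x)$ in the transverse part of the inverse propagator of $V$, where $x=k^2$. Here $\Pi=32\pi^2(C_2f+Th)$, and the one-loop integrals $f$ and $h$ are given by Eqs.~(17) and (19) of Ref.~\cite{KSS}. For $x\to0$
\begin{equation}
\Pi(x)=Q(2-\ln x)+\ell+o(1).
\end{equation}
The additional term present in the Landau gauge is quoted in Eq.~(\ref{PiL}).

3. Quantities in the $\overline{\rm DR}$ scheme will be marked by hats. The anomalous dimension $\hat\gamma$ is the following function of the couplings \cite{JJNa}:
\begin{align}
\hat\gamma^{(1)}={}&P,\qquad\quad \hat\gamma^{(2)}=-\av{P}-UP+QgU,\label{DR2}\\
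\hat\gamma^{(3)}={}&6\zeta(3){\cal Z}+2\av{\av{P}}-\tfrac12\av{P,P}-\av{P^2}+2U\av{P}+2\av{UP}+2U^2P\nonumber\\
&-Qg\big(UP+2\av{U}+2U^2\big)-\frac{5gU}{r}\tr(CP)+Q(Q+5C_2)g^2U,\label{DR3}
\end{align}
where
\begin{align}
{\cal Z}={}&\tfrac14{\cal M}+g\big(\av{\av{C}}+C\av{P}-2\av{CP}-\av{C,P}\big)\nonumber\\
&+g^2\big(4C\av{C}-C_2\av{C}+\av{C,C}-5\av{C^2}-C_2CP-5C^2P\big)\nonumber\\
&+g^3C\big(12C_2^2+4QC_2-2C_2C-10C^2-4\,\tr(C^2)/r\big),\label{Zeta}\\
{\cal M}_i{}^j={}&(4\pi^2)^{-3}\,\lambda_0^{jkl}\lambda^*_{0kmn}\lambda^*_{0lrs}\lambda_0^{pmr}\lambda_0^{qns}\lambda^*_{0ipq}.
\end{align}

4. Through three loops Eq.~(\ref{NSVZ}) with $\gamma$ replaced by $\hat\gamma$ is satisfied by the coupling $g'$ defined as \cite{JJNb}
\begin{equation}\label{Prime}
\frac1{g'}=\frac1{\hat g}+\frac1r\tr(C\hat P)-C_2Q\hat g.
\end{equation}

\section{Relation between the higher derivative regularization and dimensional reduction}
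\label{SecMethod}

\subsection{The finite renormalization}

For finite $\Lambda$ the theory has no ultraviolet divergences. Therefore, its loop integrals can be continued to $d=4-2\varepsilon$ dimensions, with the $D$-algebra kept four-dimensional, without changing the limit $\varepsilon\to0$. For external momenta much smaller than $\Lambda$ we apply the large mass expansion \cite{Smirnov}. Up to powers of $1/\Lambda^2$, it gives the Green functions of the theory without higher derivatives, regularized by dimensional reduction. The bare parameters of that theory are the hard parts of the original Green functions, obtained by expanding the integrands in the external momenta before the integration. An infrared regulator, if one is needed, is a soft scale and does not enter the hard parts.

Let $G_h$ be the hard part of the function $G$ multiplying $\phi^*\phi$ in the effective action. It is the $d$-dimensional value of $G$ at zero momentum. Its poles in $\varepsilon$ are those of the $\overline{\rm DR}$ renormalization constant $\hat Z$, and the superpotential has no hard corrections \cite{GSR}. Thus, to two loops, the $\overline{\rm DR}$ renormalized superfields at the scale $\mu$ are $e^{t/2}\phi$, where
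\begin{equation}\label{tDef}
t=\ln G_h-\ln\hat Z(\hat g,\hat\lambda),\qquad \hat\lambda^{ijk}=\lambda_0^{mnp}(e^{-t/2})_m{}^i(e^{-t/2})_n{}^j(e^{-t/2})_p{}^k .
\end{equation}
When $\Lambda$ changes and the renormalized theory is kept fixed, $\mu\propto\Lambda$ changes as well, and $\hat g$, $\hat\lambda$ follow the $\overline{\rm DR}$ flow. Differentiating the kinetic matrix of the chiral superfields, we obtain $z^{1/2}\hat\gamma z^{1/2}=\frac12\{\gamma,z\}-\dot z$ with $z=e^t$. Consequently,
\begin{equation}\label{Law}
\gamma(g,\lambda_0)=\hat\gamma(\hat g,\hat\lambda)+\dot t
\end{equation}
up to double commutators. All one-loop matrices are combinations of $N$ and $U$ and commute, so these corrections start at four loops. For the same reason the ordering of matrices in the definition of $\gamma$ is inessential. Eq.~(\ref{Law}) gives $\gamma$ at three loops once $t$ and $\hat g$ are known at two loops.

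\subsection{Gauge independence}

Let us take ${\cal F}(V)$ as the integration variable. The Jacobian is trivial, because $\delta^4(\theta-\theta)=0$. Then $\xi_0$, $K$ and the parameters in ${\cal F}$ enter only a BRST exact term $s\Psi$, while the rest of the action and the Pauli--Villars determinants are BRST invariant. A variation of these parameters changes the effective action according to the Nielsen identity \cite{Nielsen},
\begin{equation}
\delta\Gamma=\sum_\Phi\int X_\Phi\,\frac{\delta\Gamma}{\delta\Phi},
\end{equation}
where $X_\Phi$ is the one-particle irreducible average of $\delta\Psi\,s\Phi$. This identity also holds for the hard parts separately.

At vanishing fields $X_V$ and $\delta\Gamma/\delta V$ are zero by the global symmetry. Hence only the part of $X_\phi$ linear in $\phi$, and its conjugate, can change $G_h$. This part is generated by the vertex $\int d^2\theta\,Jc\,\phi$, where $c$ is the ghost and $J$ is a chiral source. By the non-renormalization theorem \cite{GSR}, its hard loop corrections are local integrals over $d^4\theta$. The lowest nonvanishing one is $\int d^4\theta\,JD^2\phi/\Lambda^2$, which is suppressed. Therefore, $\delta G_h=0$.

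Similarly, in a gauge background the hard part of $X_V$ is a local background covariant superfield of dimension zero, and any such superfield is suppressed by a power of $\Lambda$. Hence the hard coefficient of $\tr\,W^aW_a$ does not change either.

We conclude that $t$, $\hat g$, $\hat\lambda$ and the RGFs are gauge independent. In particular, the running of the gauge parameters does not contribute to $\dot t$, and different quantities may be calculated in different gauges. Below we put ${\cal F}(V)=V$.

\subsection{The one-loop matching}

We use the measure $\int_k=16\pi^2(e^{\gamma_E}/4\pi)^\varepsilon\int d^dk/(2\pi)^d$. On functions of $x=k^2$ it equals $n_\varepsilon\int_0^\infty dx\,x^{1-\varepsilon}$ with $n_\varepsilon=1+\varepsilon+(1-\pi^2/12)\varepsilon^2+\ldots$ The one-loop part of $G_h$ is $G_1=NI_F-UI_R$. After an integration by parts,
\begin{equation}
I_F\equiv\int_k\frac1{x^2F_x^2}=-\frac1\varepsilon+\varepsilon\,i_F+\ldots,\qquad I_R\equiv\int_k\frac1{x^2R_x}=-\frac1\varepsilon-\delta+\varepsilon\,i_R+\ldots
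\end{equation}
The constants $i_F$ and $i_R$ will cancel. Since $\ln\hat Z=-\hat P/\varepsilon+\ldots$, we get
\begin{equation}\label{t1}
t_1=\delta\,U+\varepsilon\,u,\qquad u\equiv Ni_F-Ui_R.
\end{equation}

The gauge coupling is most easily matched in the Feynman gauge. Let us normalize $V$ so that it couples to matter through $e^V$, and put $V=V_0+v$ with a constant $V_0$. Then
\begin{equation}
e^{V}=e^{V_0/2}e^{v'}e^{V_0/2},\qquad v'=v-\tfrac1{12}[v,[v,V_0]]+O(V_0^2,v^4).
\end{equation}
The constant factors are removed from the invariant action by a gauge transformation, and the gauge fixing term does not contain $V_0$. The commutator contributes to the one-loop vertex $\phi^*V_0\phi$ only through the propagator of $v$ at coinciding points, which vanishes in this gauge. Hence this vertex receives the same hard factor as $\phi^*\phi$, and $V$ need not be rescaled. The bare inverse coupling of the low-energy theory is then $1/g+\Pi_h$, where $\Pi_h=-Q/\varepsilon+\ell+\varepsilon\,i_\Pi+\ldots$ is the hard part of $\Pi$. Thus,
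\begin{equation}\label{g1}
1/\hat g=1/g+\ell+\varepsilon\,i_\Pi+\ldots
\end{equation}

\section{The two-loop matching}
\label{SecTwoLoop}

\subsection{The matter superfields}

The two-loop supergraphs at zero momentum are calculated in Appendix~\ref{App}. Integrals for the two-loop anomalous dimension were obtained earlier in Refs.~\cite{KShS,KS}. We derive the integrands anew, because finite terms which drop out of $d/d\ln\Lambda$ are essential here. The result is
\begin{equation}\label{G2}
G_2=\int_k\frac1{x^2}\Big(-\av{N}\Phi_1+\av{U}\Phi_2-UN\Phi_3+U^2\Phi_4+gU\Phi_5\Big).
\end{equation}
To write the functions $\Phi_i(x)$, we put
\begin{equation}
w(x)=\frac1{F_x},\qquad \rho(x)=\frac1{xF_x},\qquad \psi(x)=\frac1{xF_x^2},
\end{equation}
and use the divided differences $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x,y]=\partial_xf[x,y]$. With $y=l^2$ and $y'=(k+l)^2$,
\begin{align}
\Phi_1&=\frac1{F_x^3}\int_l\rho(y)\rho(y'),& \Phi_2&=x^2\int_l\frac{\psi[x,x,y']}{yR_y},\nonumber\\
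\Phi_3&=\frac1{R_x}\int_l\Big(\rho(y)\rho(y')+x\,\rho[y,y']\,w[y,y']\Big),&\Phi_4&=\frac1{R_x}\int_l\frac1{yy'R_y},\qquad \Phi_5=\frac{\Pi(x)}{R_x^2}.\label{Phi}
\end{align}
These functions are finite for $\varepsilon\to0$, and the only infrared singularity of Eq.~(\ref{G2}) is at $x\to0$. In this limit each $\Phi_i$ is the sum of its hard part and the massless bubble $\int_l(yy')^{-1}$,
\begin{equation}\label{Asym}
\Phi_i\simeq b_i\,x^{-\varepsilon}\Big(\frac1\varepsilon+2+\Big(4-\frac{\pi^2}{12}\Big)\varepsilon\Big)-\frac{b_i}\varepsilon+\varphi_i+\varepsilon\varphi_i',
\end{equation}
where
\begin{equation}
b_i=(1,1,1,1,Q),\qquad \varphi_i=(0,-\delta,0,-\delta,\ell),\qquad \varphi_i'=(i_F,i_R,i_F,i_R,i_\Pi).
\end{equation}
We now define five constants by convergent integrals of the four-dimensional functions,
\begin{equation}\label{Kappa}
\kappa_i=\int_0^\infty\frac{dx}x\Big[\Phi_i(x)-\theta(1-x)\big(b_i(2-\ln x)+\varphi_i\big)\Big]-2b_i .
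\end{equation}
The constants $\kappa_1,\ldots,\kappa_4$ depend only on $R$ and $F$. The constant $\kappa_5$ also depends on the Pauli--Villars masses and is linear in $C_2$ and $T$.

Let us subtract the expression (\ref{Asym}) from $\Phi_i$ for $x<1$ and integrate it in $d$ dimensions. In the remainder one can set $\varepsilon=0$. This gives
\begin{equation}\label{Lemma}
\int_k\frac{\Phi_i}{x^2}=\frac{b_i}{2\varepsilon^2}-\frac{b_i/2+\varphi_i}{\varepsilon}+\kappa_i-\frac{b_i}2-\varphi_i-\varphi_i'+O(\varepsilon).
\end{equation}

According to Eq.~(\ref{tDef}), the two-loop term $t_2$ is the coefficient of $\varepsilon^0$ in
\begin{equation}\label{Comb}
G_2-\frac12G_1^2+\frac1\varepsilon\Big(-t_1N-\av{t_1}+(\ell+\varepsilon i_\Pi)gU\Big).
\end{equation}
The expression in the brackets is the lowest term of $\hat P-P$, which follows from Eqs.~(\ref{tDef}) and (\ref{g1}). The last two terms in Eq.~(\ref{Comb}) contribute $-\frac12\delta^2U^2-Uu-\av{u}+i_\Pi gU$ to the finite part. This cancels all terms with $\varphi_i'$ in $G_2$. Therefore, $t_2=z_2-\frac12\delta^2U^2$, where
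\begin{align}
z_2={}&-\big(\kappa_1-\tfrac12\big)\av{N}+\big(\kappa_2-\tfrac12+\delta\big)\av{U}-\big(\kappa_3-\tfrac12\big)UN\nonumber\\
&+\big(\kappa_4-\tfrac12+\delta\big)U^2+\big(\kappa_5-\tfrac12Q-\ell\big)gU.\label{z2}
\end{align}
In the simple pole of Eq.~(\ref{Comb}) the terms with $\varphi_i$ cancel in the same way. What remains is $-\hat\gamma^{(2)}/2\varepsilon$, in agreement with Eq.~(\ref{DR2}). This checks the normalization of all five terms in Eq.~(\ref{G2}).

\subsection{The gauge coupling}

The two-loop term in $\hat g$ can be found without new supergraphs. Consider the combination
\begin{equation}
\Theta=\frac1{g'}-\frac1g+2C_2\ln\frac{g'}g+\frac2r\tr(Ct),
\end{equation}
which is known to relate different NSVZ schemes \cite{Class}. Eqs.~(\ref{NSVZ}), (\ref{Prime}) and (\ref{Law}) give $\dot\Theta=0$ through the second order in $g$ and $N$. The two-loop supergraphs allow only the form $\Theta=\ell+\theta_1g+\theta_2\tr(CN)+\ldots$ Hence
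\begin{equation}
\theta_1Qg^2+\theta_2\,\tr\big[C(PN+\av{P})\big]=0 .
\end{equation}
The terms quartic in the Yukawa couplings imply $\theta_2=0$, and then $\theta_1Q=0$. If $n$ copies of a charged multiplet are added to the theory, $\theta_1$ is a polynomial in $n$. Thus it vanishes for $Q=0$ as well. From $\Theta=\ell$ we obtain
\begin{equation}\label{g2}
\frac1{\hat g}=\frac1g+\ell+c_2+\ldots,\qquad c_2=C_2(Q+2\ell)g-\frac1r\tr\big[C(P+2\delta U)\big].
\end{equation}

\section{The three-loop anomalous dimension and the four-loop $\beta$-function}
\label{SecResult}

It remains to substitute Eqs.~(\ref{t1}), (\ref{z2}) and (\ref{g2}) into Eq.~(\ref{Law}). Let $\Delta_n$ denote the change of a quantity at the relative order $n$ when the couplings are replaced by the hatted ones, and put $W=UN+\av{U}$. Then
\begin{align}
\Delta_1P={}&-\delta\,W+\ell gU,\nonumber\\
\Delta_2P={}&-\tfrac12\{N,z_2\}-\av{z_2}+\delta^2\big(U^2N+U\av{U}+\av{U^2}+\tfrac12\av{U,U}\big)-(\ell^2g-c_2)gU,\nonumber\\
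\Delta_1\hat\gamma^{(2)}={}&-\av{\Delta_1P}-U\Delta_1P+\delta\big(U\av{P}+\av{UP}+\av{U,P}\big)+\ell gU(P-2Qg).\label{Deltas}
\end{align}
At two loops we find $\gamma^{(2)}=\hat\gamma^{(2)}+\Delta_1P+\delta\,QgU$, that is,
\begin{equation}\label{Gamma2}
\gamma^{(1)}=P,\qquad \gamma^{(2)}=-\av{P}-UP-\delta\,W+(Q+Q\delta+\ell)gU .
\end{equation}
This coincides with Eq.~(43) of Ref.~\cite{KS}. At three loops
\begin{equation}\label{Sum}
\gamma^{(3)}=\hat\gamma^{(3)}+\Delta_1\hat\gamma^{(2)}+\Delta_2P+\dot z_2-\delta^2QgU^2+2\delta\,gU\Big(C_2Qg-\frac1r\tr(CP)\Big).
\end{equation}
The last term is the two-loop running of $t_1$, while $\dot z_2$ is calculated with the one-loop RGFs. The terms with $z_2$ combine into ${\cal D}z_2$, where ${\cal D}X=\dot X-\frac12\{N,X\}-\av{X}$. Using $\dot U=QgU$ and $\dot N=PN+\av{P}$, we obtain
\begin{align}
{\cal D}\av{N}&=2\av{PN}+\av{N,P}-U\av{N}-\av{\av{U}},\nonumber\\
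{\cal D}\av{U}&=Qg\av{U}+\av{UP}+\av{U,P}-U\av{U}-\av{\av{U}},\nonumber\\
{\cal D}(UN)&=QgUN+U\av{P}-U^2N-\av{UN},\nonumber\\
{\cal D}U^2&=2QgU^2-U^2N-\av{U^2},\qquad\quad {\cal D}(gU)=2Qg^2U-gW .
\end{align}
Collecting the terms in Eq.~(\ref{Sum}), we arrive at the three-loop anomalous dimension defined in terms of the bare couplings:
\begin{align}
\gamma^{(3)}={}&6\zeta(3){\cal Z}+2\av{\av{N}}-\kappa_1\big(\av{N,N}+2\av{N^2}\big)\nonumber\\
&+(\kappa_1-\kappa_2-2)\av{\av{U}}+(2+2\kappa_1+\kappa_2+\kappa_3+3\delta)\av{UN}\nonumber\\
&+(\kappa_1+\kappa_2+2\delta)\av{U,N}+(2+\kappa_1-\kappa_3+\delta)\,U\av{N}\nonumber\\
&-(2+\kappa_2+\kappa_4+3\delta-\delta^2)\av{U^2}-\big(\kappa_2+2\delta-\tfrac12\delta^2\big)\av{U,U}\nonumber\\
&-(2+\kappa_2-\kappa_3+\delta-\delta^2)\,U\av{U}+(2+\kappa_3-\kappa_4+\delta^2)\,U^2N-2U^3\nonumber\\
&+\big[Q(\kappa_2-2+\delta)-\kappa_5\big]g\av{U}+\big[2\ell-Q\kappa_3-\kappa_5\big]gUN\nonumber\\
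&+\big[Q(2\kappa_4-2+2\delta-\delta^2)-2\ell\big]gU^2-\frac{2gU}r\,\tr\big[C(3P+\delta N)\big]\nonumber\\
&+\big[2Q\kappa_5-\ell(\ell+4Q)+2C_2(3Q+Q\delta+\ell)\big]g^2U .\label{Main}
\end{align}
Here ${\cal Z}$ and $\kappa_i$ are given by Eqs.~(\ref{Zeta}) and (\ref{Kappa}). Then Eq.~(\ref{NSVZ}) gives the four-loop $\beta$-function $\beta=d\alpha_0/d\ln\Lambda$,
\begin{align}
\frac{\beta(\alpha_0,\lambda_0)}{\alpha_0^2}={}&\frac Q{2\pi}\big(1+2C_2g+4C_2^2g^2+8C_2^3g^3\big)\nonumber\\
&-\frac1{\pi r}\tr\Big\{C\Big[\big(1+2C_2g+4C_2^2g^2\big)\gamma^{(1)}+(1+2C_2g)\gamma^{(2)}+\gamma^{(3)}\Big]\Big\}+\ldots,\label{Beta4}
\end{align}
where the dots denote five and more loops. Eqs.~(\ref{Main}) and (\ref{Beta4}) are valid for any $\xi_0$ and $K$. After renaming the arguments they give the RGFs of the HD+MSL scheme.

If there are no Yukawa couplings, as in ${\cal N}=1$ SQCD, the choice of $\mu$ is not tied to $F$, and we can formally put $B=A$. Then
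\begin{align}
\gamma^{(3)}=2g^3C\Big\{&-8C^2+\frac{12}r\big(1-\zeta(3)\big)\tr(C^2)+12\zeta(3)C_2T+4C\big[Q(\kappa_4-1)-\ell\big]\nonumber\\
&+2Q\kappa_5-\ell(\ell+4Q)+2C_2(3Q+\ell)\Big\}.\label{NoYukawa}
\end{align}

\section{Particular cases and comparison with direct calculations}
\label{SecChecks}

\subsection{The terms of the sixth order in the Yukawa couplings}

For $g=0$ only the first line of Eq.~(\ref{Main}) survives. The coefficients of ${\cal M}$ and $\av{\av{N}}$ coincide with those in Eq.~(30) of Ref.~\cite{JS}. The remaining terms agree if the constant $64\pi^6I_3$ of that paper equals $-\kappa_1/2$. Let us cut off the outer momentum at $x=\eta\to0$ in the integral $I_3$ defined by Eq.~(29) of Ref.~\cite{JS}. Then
\begin{equation}
(16\pi^2)^3I_3=16(2-\ln\eta)^2-32\int_\eta^\infty\frac{dx}x\,\Phi_1=-32\kappa_1,
\end{equation}
which is the required equality.

\subsection{${\cal N}=1$ SQED}

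For SQED with $N_f$ flavors $C=r=F=1$, $C_2=0$ and $\tr(C^2)=Q=2N_f$. In this subsection $x=k^2/\Lambda^2$. Following Ref.~\cite{SS}, we define
\begin{align}
A_2&=\int_0^\infty dx\,\ln^2x\,\frac d{dx}\frac1{R},\qquad\quad C_S=\frac12\int_0^1d\tau\int_0^\infty dx\,\ln x\,\frac d{dx}\frac1{R(x)R(\tau x)},\nonumber\\
D_1&=\int_0^\infty dx\,\ln x\,\frac d{dx}\frac1{R^2},\nonumber\\
D_2&=\int_0^\infty dx\,\ln x\,\frac d{dx}\Big\{\frac1{R^2}\Big[\frac{R-1}2\ln x+\sqrt{1+\frac{4a^2}x}\,{\rm arctanh}\sqrt{\frac x{x+4a^2}}\Big]\Big\}.
\end{align}
The angular average of $1/y'$ is $1/\max(x,y)$, and $\Pi$ is the difference of a massless and a massive bubble. Integrating by parts in Eq.~(\ref{Kappa}), we find $\kappa_4=A-\frac12-2C_S$ and
\begin{equation}
2Q\kappa_5-\ell(\ell+4Q)=Q^2\big[A_2-4D_1\ln a-4D_2-4(1+\ln a)^2\big].
\end{equation}
With $\ell=Q(2\ln a+1+A)$, Eq.~(\ref{NoYukawa}) gives
\begin{align}
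\gamma_\phi^{(3)}=-\frac{\alpha_0^3}{\pi^3}\Big\{&\frac12+N_f\Big(\ln a+C_S-\frac14+\frac32\zeta(3)\Big)\nonumber\\
&+N_f^2\Big((1+\ln a)^2-\frac{A_2}4+D_1\ln a+D_2\Big)\Big\}.\label{SQED}
\end{align}
The terms of the orders $N_f^0$ and $N_f^2$, and the whole dependence on $R$ and $a$, agree with Eq.~(21) of Ref.~\cite{SS}. However, in the term linear in $N_f$ that equation has $\frac34$ instead of $-\frac14+\frac32\zeta(3)$.

Let us calculate this coefficient again, without the matching and without Eq.~(\ref{DR3}). After the angular integration, the relevant terms of the three-loop integrand given by Eq.~(13) of Ref.~\cite{SS} are contained in
\begin{equation}\label{Direct}
\ln G\supset-\int_\eta^\infty\frac{dx}x\,\sigma(x)+\int_\eta^\infty\frac{dx}x\,\sigma(x)\int_0^1d\tau\,\sigma(\tau x),\qquad \sigma=\frac2{R/g+\Pi}.
\end{equation}
Now $\Pi$ also includes the two-loop polarization operator. For small $x$ it has the form
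\begin{equation}
\Pi=Q(2+2\ln a-\ln x)+4Qg(2d_2-\ln x)
\end{equation}
with a constant $d_2$. The derivative with respect to $\ln\Lambda^2$ acts on Eq.~(\ref{Direct}) as $\dot g\,\partial_g-\partial/\partial\ln\eta$, where $\dot g=Qg^2+4Qg^3$. At the order $Qg^3$ the first integral gives $8(2d_2+A)$, and the second one gives $-(16C_S+16\ln a+20)$. Therefore, the coefficient of $N_f\alpha_0^3/\pi^3$ in $\gamma_\phi$ is
\begin{equation}
d_2+\frac A2-\ln a-C_S-\frac54 .
\end{equation}
The quantity $-(d_2+A/2)$ is the coefficient of $\alpha^4N_f^2/\pi^3$ in the $\beta$-function of the MOM scheme. This follows from Eq.~(39) of Ref.~\cite{SS} with $b_{1,0}=1+\ln a$ and $b_{2,0}=d_2$. This coefficient is regularization independent and equals $-\frac32(1-\zeta(3))$, see Table~1 of Ref.~\cite{KatSt14}. Substituting it, we reproduce Eq.~(\ref{SQED}).

Thus, our result is consistent with the integrand of Ref.~\cite{SS}, and the difference lies in the evaluation of the integral. The term with $\zeta(3)$ comes from the finite two-loop massless subintegral with five propagators in the polarization operator. The same correction applies to the coefficient of $\alpha_0^5N_f^2$ in the four-loop $\beta$-function.

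\subsection{One-loop finite theories}

For $P=Q=0$ Eq.~(\ref{Gamma2}) vanishes if $A=B$ and $a=a_\varphi$. This was noted in Ref.~\cite{KS}, where it was suggested that such a regularization might help to understand the all-loop finiteness. However, no choice of the regulators makes all these theories three-loop finite in the HD+MSL scheme.

Consider $G=SU(3)$ with three adjoint superfields. One-loop finiteness, $\av{1}=12g$, can be achieved with the ${\cal N}=4$ superpotential or with a superpotential proportional to $\sum_Id^{ABC}\phi_I^A\phi_I^B\phi_I^C$. All structures in Eq.~(\ref{Main}) except ${\cal M}$ are the same in these two cases. In the first case ${\cal M}=0$ \cite{JJNa}. In the second case we use the identities
\begin{gather}
d^{ACD}d^{BCD}=\tfrac53\delta^{AB},\qquad d^{ADE}d^{BEF}d^{CFD}=-\tfrac12d^{ABC},\nonumber\\
d^{ABE}d^{CDE}+d^{ACE}d^{BDE}+d^{ADE}d^{BCE}=\tfrac13\big(\delta^{AB}\delta^{CD}+\delta^{AC}\delta^{BD}+\delta^{AD}\delta^{BC}\big).
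\end{gather}
Applying the last one to a line of the closed graph $\tr\,{\cal M}$, we see that this graph equals $\frac13(\frac{10}3-\frac12)-\frac12=\frac49$ in units of $d^{ABC}d^{ABC}$. This gives ${\cal M}=\frac4{25}(12g)^3$. Hence the two anomalous dimensions differ by $\frac6{25}\zeta(3)(12g)^3$ for any $R$, $F$, $a$ and $a_\varphi$, and cannot both vanish.

\section*{Conclusion}

We have obtained the three-loop anomalous dimension and the four-loop $\beta$-function of the general ${\cal N}=1$ theory with a simple gauge group regularized by higher covariant derivatives, together with the two-loop relation between this regularization and the $\overline{\rm DR}$ scheme. These functions are gauge independent and give the RGFs of the HD+MSL scheme, in which the NSVZ equation is exact. The new dependence on the regulators is reduced to the five convergent integrals (\ref{Kappa}), which we have left in integral form.

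The derivation uses the published $\overline{\rm DR}$ results and the all-order NSVZ theorem. Therefore, Eq.~(\ref{Beta4}) is a consequence of this theorem rather than an independent test of it. The comparison with the direct calculations of Refs.~\cite{KS,JS,SS} tests the two-loop, pure Yukawa and Abelian parts of the result. In the Abelian case it leads to the correction of one coefficient.

\appendix
\section*{Appendix}
\section{Two-loop supergraphs at zero momentum}
\label{App}

We work in the Landau gauge $\xi_0=0$, as is customary for the K\"ahler potential \cite{dWGR}. Let $E=e^V$, and normalize the spinor derivatives so that the projectors are $P_+=-\bar D^2D^2/p^2$, $P_-=-D^2\bar D^2/p^2$ and $P_T=1-P_+-P_-$. The propagators of $\phi$ and $V$ are $-P_+/F$ and $\Delta_kP_T$, where $\Delta_k=-2g/(k^2R_{k^2})$. If one end of a line is placed at $\theta=0$, the Grassmann $\delta$-function is $\theta^4$, and
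\begin{equation}\label{Kernels}
-P_\pm\theta^4=\frac{1\pm p_\mu\theta\sigma^\mu\bar\theta}{p^2}-\frac{\theta^4}4,\qquad P_T\theta^4=\frac2{p^2}+\frac{\theta^4}2 .
\end{equation}

The kinetic term of the matter superfields is $\phi^*EF(H)\phi$, where $H=\tilde e\,e$, $e=P_+EP_+$ and $\tilde e=-\bar D^2E^{-1}D^2$. Let us write $\rho=\sum_ac_a\rho_a$ with $\rho_a(x)=1/(x+s_a)$. (Multiple roots are obtained as a limit.) Then the matter propagator for a given $V$ is
\begin{equation}\label{Resolvent}
{\cal G}=-\rho(H)\,\tilde e=-\sum_ac_a\big(e+s_a\tilde e^{-1}\big)^{-1}.
\end{equation}

The external superfields can be treated as constants. Any vertex with a constant external leg and a single transverse $V$ vanishes. Indeed, it reduces to the $d^4\theta$ integral of a chiral or antichiral superfield, multiplied either by $V$ or by a constant.

\subsection{Supergraphs without Yukawa vertices}

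In this case the full propagator is the average of Eq.~(\ref{Resolvent}) over $V$. The terms with $s_a\ne0$ describe heavy superfields and have no pole at zero momentum, while the term with $s_a=0$ has $c_a=1$. Therefore, in calculating $G_h$ we can put $F=1$ on the open matter line.

Let $p=-k-l$ and $S=\int_k\Phi_4/x^2$. The vertex $\phi^*V^3\phi$ does not contribute, because it is symmetric in the gauge indices and the triple gauge vertex is proportional to $f^{ABC}$. Three contributions remain.

The vertex $\phi^*V^4\phi/24$ gives
\begin{equation}\label{A1}
\frac1{24}\Big(3C^2-\frac12C_2C\Big)\Big(\int_k\frac{2\Delta_k}{k^2}\Big)^2=g^2\Big(2C^2-\frac13C_2C\Big)I_R^2 .
\end{equation}
According to Eq.~(\ref{Kernels}), two vertices $\phi^*V^2\phi/2$ joined by three lines give
\begin{equation}\label{A2}
\frac14\Big(2C^2-\frac12C_2C\Big)\int_k\int_l\Delta_k\Delta_l\,\frac{k^2+l^2-p^2}{k^2l^2p^2}=g^2\Big(2C^2-\frac12C_2C\Big)(2S-I_R^2).
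\end{equation}
Finally, the tadpole with the polarization operator gives $gU\int_k(\Pi+2C_2\Pi_L)/(x^2R_x^2)$. The function $\Pi_L$ is $16\pi^2$ times the gauge dependent integral given by Eq.~(18) of Ref.~\cite{KSS}, taken at $\xi_0=0$. After a shift of the loop momentum it reads
\begin{equation}\label{PiL}
\Pi_L=\int_l\frac{R_{k^2}}{l^4R_{l^2}}\Big(\frac13+\frac{k\cdot p}{p^2}+\frac{k^2R_{k^2}}{2p^2R_{p^2}}+\frac{(l\cdot p)\,k^2R_{k^2}}{4p^4R_{p^2}}\Big).
\end{equation}
We express the scalar products through $k^2$, $l^2$ and $p^2$. Then the four terms contribute $I_R^2/3$, $-I_R^2/2$, $S/2$ and $I_R^2/8-S/4$ to $\int_k\Pi_L/(x^2R_x^2)$. Thus $\Pi_L$ adds $g^2C_2C\,(S-I_R^2/6)$ to $G_2$.

This exactly cancels the terms with $C_2$ in Eqs.~(\ref{A1}) and (\ref{A2}). The sum is $U^2S+gU\int_k\Phi_5/x^2$, which gives the last two terms of Eq.~(\ref{G2}). It agrees with the Feynman gauge integrand in Eq.~(37) of Ref.~\cite{KS}, as required by the gauge independence.

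\subsection{Supergraphs with Yukawa vertices}

Both external legs must be attached to Yukawa vertices. Otherwise a graph contains a vanishing vertex, is one-particle reducible, or has more than two loops. Thus we need the corrections to the one-loop bubble
\begin{equation}\label{Bubble}
{\rm Tr}\Big[{\cal G}^T\,\frac{D^2}{p^2}\,{\cal G}\,\frac{\bar D^2}{p^2}\Big],
\end{equation}
which at $V=0$ equals $\int_k\rho^2$ and gives $NI_F$. The insertion of the Yukawa self-energy $N\int_l\rho(y)\rho(y')$ into either line produces the first term of Eq.~(\ref{G2}).

For the gauge correction we denote the squared momenta of a matter line before and after the emission of $V$ by $x$ and $y$, and the momentum of $V$ by $l$. The Casimirs of the external superfield and of the two lines are $C_i$, $C_m$ and $C_n$. We split the gauge propagator as $\Delta_l\cdot1-\Delta_l(P_++P_-)$.

For the first part, a contraction $VXV$ is replaced by $\int_l\Delta_l$ times the kernel of $X$ at coinciding $\theta$. This kernel is $-1/y$ for $P_+$, $1$ for $D^2\bar D^2$, and $0$ for $1$, $D^2$ and $\bar D^2$. Omitting the terms with $V^2$, which therefore do not contribute, we have
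\begin{equation}\label{Expansion}
e+s\tilde e^{-1}=\frac{p^2+s}{p^2}+P_+VP_+-\frac s{p^2}\bar D^2VD^2\frac1{p^2}+\frac s{p^2}\bar D^2VD^2\frac1{p^2}\bar D^2VD^2\frac1{p^2}+\ldots
\end{equation}
Inverting this operator, we find that a contraction on one line changes $1/(x+s)$ by
\begin{equation}
C_m\int_l\Delta_l\,\frac{x}{(x+s)^2}\Big(-\frac1{y+s}-\frac{s^2}{xy(y+s)}+\frac s{xy}\Big)=C_m\int_l\Delta_l\,\frac{s-x}{(x+s)^2(y+s)} .
\end{equation}
Since $\rho_a[x,y]=-\rho_a(x)\rho_a(y)$, the sum over $a$ equals $-C_m\int_l\Delta_l\big(\rho[x,y]+2x\rho[x,x,y]\big)$.

For a contraction between the two lines in Eq.~(\ref{Bubble}), we take one of the two terms of Eq.~(\ref{Expansion}) linear in $V$ on each line. Products of terms of the same kind leave a single $D^2$ or $\bar D^2$ and vanish. The mixed products give $-(s_a+s_b)\rho_a(x)\rho_a(y)\rho_b(x)\rho_b(y)$. The sum over $a$ and $b$ is $2\rho[x,y]w[x,y]$, and the group factor is $(C_i-C_m-C_n)/2$.

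The part $\Delta_l(P_++P_-)$ corresponds to $V=\chi+\bar\chi$ with a chiral $\chi$. This is a gauge transformation up to a commutator, whose contraction vanishes. It multiplies the product of the two propagators by the factors $e^{-\chi}$ and $e^{-\bar\chi}$ in the representation of the external superfield. Their contraction is a third chiral line, which contributes $-C_i\Delta_l\,\rho(x)\rho(y)/l^2$ to the integrand. This expression should be subtracted.

The Leibniz rule for divided differences, applied to $w=x\rho$ and $\psi=\rho w$, gives
\begin{equation}
\rho(x)\big(\rho[x,y]+2x\rho[x,x,y]\big)+\rho[x,y]\,w[x,y]=\psi[x,x,y].
\end{equation}
Therefore, the complete gauge correction to the bubble is
\begin{equation}
\int_k\int_l\Delta_l\Big\{-(C_m+C_n)\,\psi[x,x,y]+C_i\Big(\rho[x,y]\,w[x,y]+\frac{\rho(x)\rho(y)}{l^2}\Big)\Big\}.
\end{equation}
We contract it with the Yukawa couplings, which replaces $C_m+C_n$ by $\av{C}$ and $C_i$ by $CN$, and take the momentum of $V$ as the outer one in the second term. This gives the terms with $\Phi_2$ and $\Phi_3$ in Eq.~(\ref{G2}).

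\begin{thebibliography}{99}

\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 229} (1983) 381; D.~R.~T.~Jones, Phys.\ Lett.\ B {\bf 123} (1983) 45; M.~A.~Shifman and A.~I.~Vainshtein, Nucl.\ Phys.\ B {\bf 277} (1986) 456.

\bibitem{JJNb} I.~Jack, D.~R.~T.~Jones and C.~G.~North, Phys.\ Lett.\ B {\bf 386} (1996) 138; Nucl.\ Phys.\ B {\bf 486} (1997) 479.

\bibitem{Slavnov} A.~A.~Slavnov, Nucl.\ Phys.\ B {\bf 31} (1971) 301; Theor.\ Math.\ Phys.\ {\bf 13} (1972) 1064; {\bf 33} (1977) 977.

\bibitem{SusyHD} V.~K.~Krivoshchekov, Theor.\ Math.\ Phys.\ {\bf 36} (1978) 745; P.~C.~West, Nucl.\ Phys.\ B {\bf 268} (1986) 113.

\bibitem{Proof} K.~V.~Stepanyantz, Eur.\ Phys.\ J.\ C {\bf 80} (2020) 911.

\bibitem{KatSt13} A.~L.~Kataev and K.~V.~Stepanyantz, Nucl.\ Phys.\ B {\bf 875} (2013) 459.

\bibitem{Source} K.~V.~Stepanyantz, ``The higher covariant derivative regularization as a tool for revealing the structure of quantum corrections in supersymmetric gauge theories,'' arXiv:1910.03242.

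\bibitem{KS} A.~E.~Kazantsev and K.~V.~Stepanyantz, JHEP {\bf 06} (2020) 108, arXiv:2004.00330.

\bibitem{SS} I.~E.~Shirokov and K.~V.~Stepanyantz, arXiv:2203.01113. Equations are quoted from the version of March 2022.

\bibitem{SS2} I.~Shirokov and V.~Shirokova, arXiv:2310.13109.

\bibitem{JS} R.~R.~Jumanov and K.~V.~Stepanyantz, arXiv:2607.17848.

\bibitem{JJNa} I.~Jack, D.~R.~T.~Jones and C.~G.~North, Nucl.\ Phys.\ B {\bf 473} (1996) 308, hep-ph/9603386.

\bibitem{LW} M.~L\"uscher and P.~Weisz, Nucl.\ Phys.\ B {\bf 452} (1995) 234.

\bibitem{CLM} P.~H.~Chankowski, A.~Lewandowski and K.~A.~Meissner, arXiv:1608.02270.

\bibitem{KSS} A.~E.~Kazantsev, M.~B.~Skoptsov and K.~V.~Stepanyantz, Mod.\ Phys.\ Lett.\ A {\bf 32} (2017) 1750194, arXiv:1709.08575.

\bibitem{Smirnov} V.~A.~Smirnov, Commun.\ Math.\ Phys.\ {\bf 134} (1990) 109.

\bibitem{GSR} M.~T.~Grisaru, W.~Siegel and M.~Ro\v cek, Nucl.\ Phys.\ B {\bf 159} (1979) 429.

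\bibitem{Nielsen} N.~K.~Nielsen, Nucl.\ Phys.\ B {\bf 101} (1975) 173; O.~Piguet and K.~Sibold, Nucl.\ Phys.\ B {\bf 248} (1984) 301.

\bibitem{KShS} A.~E.~Kazantsev, V.~Y.~Shakhmanov and K.~V.~Stepanyantz, JHEP {\bf 04} (2018) 130.

\bibitem{Class} I.~O.~Goriachuk, A.~L.~Kataev and K.~V.~Stepanyantz, Phys.\ Lett.\ B {\bf 785} (2018) 561; D.~Korneev, D.~Plotnikov, K.~Stepanyantz and N.~Tereshina, JHEP {\bf 10} (2021) 046.

\bibitem{KatSt14} A.~L.~Kataev and K.~V.~Stepanyantz, Theor.\ Math.\ Phys.\ {\bf 181} (2014) 1531, arXiv:1405.7598.

\bibitem{dWGR} B.~de~Wit, M.~T.~Grisaru and M.~Ro\v cek, Phys.\ Lett.\ B {\bf 374} (1996) 297.

\end{thebibliography}
\end{document}
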